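\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\noproof}{\hfill\qed}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ExtS}{\mathsf{ExtS}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\qLie}{\mathsf{qLie}}
\newcommand{\LACC}{{\rm (LACC)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Kaluzhnin--Krasner embeddings and the pentagon equation]{Universal Kaluzhnin--Krasner embeddings\\ and the pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

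\begin{abstract}
Deval, García-Martínez and Van der Linden showed that a \emph{universal Kaluzhnin--Krasner embedding theorem} singles out Lie algebras amongst the varieties of non-associative algebras over an infinite field. Their proof depends on a computer verification that a system of 128 polynomial equations has no solution.

We give a short proof by hand. The existence of universal embeddings yields a solution of the pentagon equation on the space of bilinear operations of the variety. This space has dimension at most two, and an eigenvector argument produces an operation that acts by derivations. Anticommutativity and the Jacobi identity follow at once, in every characteristic.

In characteristic two the published classification needs a correction: there are exactly three non-abelian solutions, one of which lies strictly between Lie algebras and quasi-Lie algebras.
\end{abstract}

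\maketitle

\section{Introduction}
All extensions of a group $B$ with a given kernel $A$ can be found inside a single group, the wreath product $A\wr B=\Set(B,A)\rtimes B$, where $B$ acts on functions by translation. This is the content of the \emph{Kaluzhnin--Krasner theorem}~\cite{KK}:

\begin{theorem}
If $0\to A\to G\to B\to 0$ is an extension of groups, then there is an injective homomorphism $G\to A\wr B$ which commutes with the projections to~$B$.\noproof
\end{theorem}

Analogues are known for Lie algebras~\cite{PRS}, cocommutative Hopf algebras~\cite{BST} and precrossed modules~\cite{CD}. In~\cite{DGV}, Deval, García-Martínez and Van der Linden isolate the universal property behind such embeddings and determine when it is available. Their answer has two parts. A semi-abelian category admits universal embeddings precisely when it is \emph{locally algebraically cartesian closed}; and amongst varieties of non-associative algebras over an infinite field, this condition selects the Lie algebras. The first part is formal. The difficulty lies in the second, which is deduced from a classification~\cite{GV1,GV2} whose main step is a Gröbner basis computation. We know of no earlier proof that avoids the computer.

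The purpose of this article is to give such a proof. The idea is to treat the rule for moving brackets as a single invertible linear map~$\Phi$, and never to look at its coefficients. Rebracketing a word of four letters in two ways shows that $\Phi$ satisfies the pentagon equation. A solution of this equation has a fixed vector, and in our situation a fixed vector is an operation which acts by derivations. This argument occupies Section~\ref{Sec Jacobi}. Section~\ref{Sec Lie} completes the proof in characteristic different from~$2$, and Section~\ref{Sec Two} settles characteristic~$2$. No result of \cite{DGV,GV1,GV2} is used. Apart from basic category theory and linear algebra, we need only the homogeneity of identities over an infinite field, Burnside's theorem for $2\times 2$ matrices, and the fact that a Lie algebra embeds into its enveloping algebra.

\section{The case of split extensions}

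\subsection{Universal embeddings}
Let $\X$ be a semi-abelian category~\cite{JMT}. For an object $B$, write $\ExtS(B)$ for the category of split extensions
\[
S=(0\to A\to G\leftrightarrows B\to 0)
\]
and $K\colon\ExtS(B)\to\X$ for the functor that takes $S$ to its kernel $A$. Following~\cite{DGV}, we say that $\X$ \emph{admits a universal Kaluzhnin--Krasner embedding theorem for split extensions} when for each $B$ there are a functor $R\colon\X\to\ExtS(B)$ and monomorphisms $\eta_S\colon S\to RK(S)$, natural in $S$, such that every $\alpha\colon S\to R(C)$ equals $R(\overline\alpha)\circ\eta_S$ for a unique $\overline{\alpha}\colon K(S)\to C$. The middle object of $R(A)$ is then called the \emph{wreath product} $A\wr B$.

The category $\X$ is \emph{locally algebraically cartesian closed}, or \LACC, when $K$ has a right adjoint for each $B$. This condition is due to Gray~\cite{Gray}. The next result is \cite[Theorem~2.6]{DGV}, and we include its argument for completeness.

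\begin{theorem}\label{Thm Criterion}
A semi-abelian category admits a universal Kaluzhnin--Krasner embedding theorem for split extensions if and only if it is \LACC.
\end{theorem}
\begin{proof}
The factorisation property says exactly that $\eta$ is the unit of an adjunction $K\dashv R$. It remains to see that such a unit is always monic. If $\eta_S\circ\alpha=\eta_S\circ\beta$, then $K(\alpha)=K(\beta)$ by adjunction. So $\alpha$ and $\beta$ agree on the kernel and on the section of their domain. In a semi-abelian category these two arrows are jointly epic, whence $\alpha=\beta$.
\end{proof}

The version for arbitrary extensions \cite[Theorem~3.5]{DGV} is a direct consequence. An extension $E$ with projection $f\colon G\to B$ embeds, via $G\to G+B$, into the split extension $L(E)$ with projection $\langle f,1_B\rangle\colon G+B\to B$. Any morphism from $E$ to a split extension extends uniquely to a morphism of split extensions defined on $L(E)$. Composing with $\eta_{L(E)}$ thus embeds $E$ universally into $RKL(E)$.

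\subsection{Varieties of non-associative algebras}
From now on $\K$ is an infinite field and $\V$ is a variety of non-associative $\K$-algebras: a class of vector spaces with a bilinear multiplication, defined by identities. It is a semi-abelian category. We call $\V$ \emph{abelian} if it satisfies $xy=0$. In that case $K$ is an equivalence and $\V$ is trivially \LACC, so abelian varieties must be left out of the classification.

Let $\qLie$ denote the variety of \emph{quasi-Lie algebras}, defined by
\[
xy=-yx\qquad\text{and}\qquad (xy)z=x(yz)+(xz)y.
\]
Given the first identity, the second is the Jacobi identity. Adding $xx=0$ defines the variety $\Lie$, and adding $(xy)(xy)=0$ defines a variety which we denote by $\qLie'$. The three coincide unless $\K$ has characteristic~$2$. We shall prove:

\begin{theorem}\label{Thm Main}
Let $\V$ be a non-abelian variety of non-associative algebras over an infinite field $\K$.
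\begin{enumerate}
\item If the characteristic of $\K$ is not $2$, then $\V$ admits a universal Kaluzhnin--Krasner embedding theorem for split extensions if and only if $\V=\Lie$.
\item If the characteristic of $\K$ is $2$, then $\V$ admits such a theorem if and only if it is one of the three varieties $\Lie\subsetneq\qLie'\subsetneq\qLie$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.7]{DGV} with its exceptions made explicit. That statement does not mention characteristic~$2$. The result on which it rests, \cite[Theorem~6.3]{GV2}, does, but lists only $\Lie$ and $\qLie$; the variety $\qLie'$ appears to be new.

\subsection{Comparison with earlier proofs}
García-Martínez and Van der Linden treated alternating algebras in~\cite{GV1} and the general case in~\cite{GV2}. They observe that a \LACC\ variety satisfies identities of degree three, which involve sixteen unknown coefficients. Commutative and anticommutative varieties are dealt with by hand. For the others, rewriting monomials of degrees three and four gives 128 polynomial equations, which \textsc{Singular} shows to be inconsistent; prime characteristic requires a further argument. The related characterisation of Lie algebras by Dotsenko and García-Martínez~\cite{DG} organises such identities by means of bases of left-normed monomials, and also ends with computer algebra.

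We take from~\cite{GV2} the use of coproducts of free split extensions, the idea of rewriting in degree four in two ways, and the use of multilinear identities to exclude subvarieties of $\Lie$. Our decomposition in degree four is the one into left-normed monomials that occurs in~\cite{DG}. What is new is the passage through the pentagon equation, which replaces both the computation and the division into cases.

\section{Towards the Jacobi identity}\label{Sec Jacobi}
Throughout this section, $\V$ is non-abelian and \LACC.

\subsection{Multilinear operations}\label{Subsec Coproduct}
Write $F(x_1,\dots,x_n)$ for the free $\V$-algebra on the given variables. Since $\K$ is infinite, each homogeneous component of an identity is again an identity \cite[Chapter~1]{ZSSS}. So this algebra is graded by the degrees in the individual variables; ``homogeneous'' always refers to this grading. Let $P(x_1,\dots,x_n)$ be its component of multidegree $(1,\dots,1)$.

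The space $W=P(x,y)$ is spanned by $xy$ and $yx$, so its dimension is $1$ or $2$. Each $w\in W$ is a bilinear operation on the algebras of $\V$, which we write $x\circ_w y$. Its opposite $\overline w\in W$ is given by $x\circ_{\overline w}y=y\circ_w x$.

Let $N$ and $N_i$ be the kernels of the projections of $F(b,x_1,\dots,x_n)$ and $F(b,x_i)$ onto $F(b)$. A morphism in $\ExtS(F(b))$ out of $F(b,x_1,\dots,x_n)$ amounts to a choice of $n$ elements in the kernel of its codomain. Hence this split extension is the coproduct of the $F(b,x_i)$. The left adjoint $K$ preserves coproducts, so that
\begin{equation}\label{Eq Coproduct}
N=N_1+\dots+N_n\qquad\text{is a coproduct in $\V$.}
\end{equation}
This is the only consequence of \LACC\ that we use. It gives a multilinear form of Lazard elimination:

\begin{lemma}\label{Lemma Insertion}
For $n\geq1$, the linear map
\[
\bigoplus_{i=1}^n P(x_1,\dots,x_n)\otimes W\to P(b,x_1,\dots,x_n)
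\]
that sends $f\otimes w$ in the $i$th summand to $f(x_1,\dots,b\circ_w x_i,\dots,x_n)$ is bijective.
\end{lemma}
\begin{proof}
By \eqref{Eq Coproduct}, the algebra $N$ is spanned by products of homogeneous elements of the $N_i$. Such a product is multilinear in $b$, $x_1$, \dots, $x_n$ only if it has exactly one factor from each $N_i$, one of these factors is of the form $b\circ_w x_i$, and the others are multiples of the $x_j$. This proves surjectivity.

Now let $(t_1,\dots,t_n)$ be in the kernel. Fix an index $i$ and a linear form $\theta$ on $W$. Let $A$ be the quotient of $F(x_1,\dots,x_n)$ by the span of the monomials with a repeated variable. Define linear maps $\varphi_j\colon N_j\to A$ by
\[
\varphi_i(b\circ_w x_i)=\theta(w)x_i,\qquad \varphi_j(x_j)=x_j\quad(j\neq i),
\]
each being zero on all other homogeneous components. They are algebra morphisms, because products in $N_j$ have degree at least $2$ in $x_j$, while $x_jx_j=0$ in $A$. By~\eqref{Eq Coproduct} they extend to a morphism $N\to A$. This morphism sends the image of $(t_1,\dots,t_n)$ to $(1\otimes\theta)(t_i)$, which therefore vanishes in $A$. Since $P(x_1,\dots,x_n)$ embeds into $A$ and $\theta$ is arbitrary, $t_i=0$.
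\end{proof}

\subsection{Moving brackets}
For a bracketed word $m$, let $[m]$ be the span of the elements obtained by placing an operation from $W$ at each product in $m$. For instance, $[(xy)z]$ is spanned by the $(x\circ_v y)\circ_w z$. Since $W$ is closed under opposites, $[m]$ does not change when the two factors of a product are interchanged.

Lemma~\ref{Lemma Insertion} with $n=2$ shows that $P(x,y,z)$ is the direct sum of \emph{any two} of the spaces
\[
[x(yz)],\qquad[(xy)z],\qquad[(xz)y],
\]
and that each of them is a copy of $W\otimes W$. The first two are thus complements of the third. Hence there is a unique \emph{invertible} linear map $\Phi\colon W\otimes W\to W\otimes W$ such that, writing $\Phi(v\otimes w)=\sum v'\otimes w'$,
\begin{equation}\label{Eq Phi}
x\circ_v(y\circ_w z)\equiv\sum\,(x\circ_{v'}y)\circ_{w'}z\quad\text{modulo }[(xz)y].
\end{equation}
We write $\Phi_{ij}$ for $\Phi$ acting on the factors $i$ and $j$ of $W\otimes W\otimes W$.

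\begin{lemma}\label{Lemma Pentagon}
The map $\Phi$ satisfies the pentagon equation
\begin{equation}\label{Eq Pentagon}
\Phi_{23}\Phi_{12}=\Phi_{12}\Phi_{13}\Phi_{23}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Lemma Insertion} with $n=3$ and $b=x$, and then with $n=2$ to each summand. This shows that $P(x,y,z,t)$ is the direct sum of the six spaces $[((xp)q)r]$, where $(p,q,r)$ is an ordering of $y$, $z$, $t$, and that each is a copy of $W^{\otimes3}$. Let $D$ be the sum of the five spaces other than $[((xy)z)t]$.

A tensor $u\otimes v\otimes w$ labels any bracketing of $xyzt$: put $u$ between $x$ and $y$, put $v$ between $y$ and $z$, and put $w$ between $z$ and $t$. Each application of \eqref{Eq Phi} acts on the labels as one of the $\Phi_{ij}$, and there are two routes:
\begin{gather*}
x(y(zt))\xrightarrow{\ \Phi_{12}\ }(xy)(zt)\xrightarrow{\ \Phi_{23}\ }((xy)z)t,\\
x(y(zt))\xrightarrow{\ \Phi_{23}\ }x((yz)t)\xrightarrow{\ \Phi_{13}\ }(x(yz))t\xrightarrow{\ \Phi_{12}\ }((xy)z)t.
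\end{gather*}
The terms discarded in these five steps lie, respectively, in
\[
[(x(zt))y],\quad[((xy)t)z],\quad[x((yt)z)],\quad[(xt)(yz)],\quad[((xz)y)t].
\]
The second and the fifth of these spaces are summands of $D$. For the others, \eqref{Eq Phi} gives
\begin{align*}
[(x(zt))y]&\subseteq[((xz)t)y]+[((xt)z)y],\\
[(xt)(yz)]&\subseteq[((xt)y)z]+[((xt)z)y],\\
[x((yt)z)]&\subseteq[(x(yt))z]+[(xz)(yt)]\\
&\subseteq[((xy)t)z]+[((xt)y)z]+[((xz)y)t]+[((xz)t)y].
\end{align*}
So both routes compute the same element of $P(x,y,z,t)/D\cong W^{\otimes3}$.
\end{proof}

\subsection{Fixed vectors}
Invertible finite-dimensional solutions of \eqref{Eq Pentagon} come from Hopf modules. This is due to Baaj and Skandalis~\cite{BS} in the unitary case and to Davydov~\cite{Davydov} over any field; see also~\cite{Militaru}. We need only one small consequence of that theory, in dimension at most two, where it has a direct proof. The subalgebra and the linear form used below are those of~\cite{Davydov}.

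Recall Burnside's theorem: over an algebraically closed field, a proper unital subalgebra of $\End(W)$ leaves invariant some subspace other than $0$ and $W$.

\begin{lemma}\label{Lemma Fixed}
There is a non-zero $e\in W$ such that $\Phi(v\otimes e)=v\otimes e$ for all $v\in W$.
\end{lemma}
\begin{proof}
If $\dim W=1$, then $\Phi$ is a non-zero scalar with $\Phi^2=\Phi^3$, so $\Phi=1$. Let $\dim W=2$. We shall use only \eqref{Eq Pentagon} and the invertibility of $\Phi$. As the condition on $e$ is a system of linear equations, we may extend scalars and assume $\K$ algebraically closed.

Choose a basis $a_1=1$, $a_2$, $a_3$, $a_4$ of $\End(W)$ and write $\Phi=\sum_i a_i\otimes b_i$. In the form $\Phi_{13}\Phi_{23}=\Phi_{12}^{-1}\Phi_{23}\Phi_{12}$, the pentagon equation reads
\begin{equation}\label{Eq Legs}
\sum_{i,j}a_i\otimes a_j\otimes b_ib_j=\sum_k\bigl(\Phi^{-1}(1\otimes a_k)\Phi\bigr)\otimes b_k.
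\end{equation}
So the span $H$ of the $b_i$ is closed under multiplication. Suppose that $H=\End(W)$. Then the $b_i$ form a basis; let $\varepsilon$ be the linear form that gives the coefficient of $b_1$. Applying $\varepsilon$ to the last factor of \eqref{Eq Legs} yields $\sum_{i,j}\varepsilon(b_ib_j)\,a_i\otimes a_j=a_1\otimes a_1$. Hence $\varepsilon(b_ib_j)=0$ unless $i=j=1$, so that $b_2$, $b_3$, $b_4$ span an ideal. This is impossible, since $\End(W)$ is simple. Thus $H$ is a proper subspace. So is $H+\K1$, which has $H$ as a non-zero ideal. By Burnside's theorem the $b_i$ have a common eigenvector $e_0$.

It follows that $\Phi(v\otimes e_0)=gv\otimes e_0$ for some $g\in\End(W)$, which is invertible because $\Phi$ is. Evaluating \eqref{Eq Pentagon} on $u\otimes v\otimes e_0$ gives
\[
(1\otimes g)\Phi(u\otimes v)=\Phi(gu\otimes gv).
\]
For $v=e_0$ this says that $gu\otimes ge_0=\Phi(gu\otimes ge_0)$ for all $u$. Take $e=ge_0$.
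\end{proof}

The fixed vector turns out to be the Lie bracket:

\begin{proposition}\label{Prop Jacobi}
A non-abelian \LACC\ variety is contained in $\qLie$.
\end{proposition}
\begin{proof}
Take $e$ as in Lemma~\ref{Lemma Fixed}, let $v\in W$, and put
\[
\delta=(x\circ_v y)\circ_e z-x\circ_v(y\circ_e z)-(x\circ_e z)\circ_v y.
\]
By \eqref{Eq Phi} we have $\delta\in[(xz)y]$. Interchanging $x$ and $y$ while replacing $v$ by $\overline v$ leaves $\delta$ unchanged, so also $\delta\in[(yz)x]$. These two spaces meet in zero. Hence $\delta=0$: the map $(-)\circ_e z$ is a derivation of every operation in $W$.

Interchanging $y$ and $z$ in the identity $\delta=0$, we find
\[
x\circ_v(y\circ_{\overline e}z)=-(x\circ_e y)\circ_v z+(x\circ_v z)\circ_e y,
\]
so that $\Phi(v\otimes\overline e)=-e\otimes v$. For $v=e$ this gives $\Phi(e\otimes\overline e)=-\Phi(e\otimes e)$, whence $\overline e=-e$. Then for every $v$,
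\[
v\otimes e=\Phi(v\otimes e)=-\Phi(v\otimes\overline e)=e\otimes v,
\]
and therefore $W=\K e$. So the multiplication of $\V$ is a multiple of $e$. It is anticommutative because $\overline e=-e$, and it satisfies the Jacobi identity because $\delta=0$.
\end{proof}

\section{The case of Lie algebras}\label{Sec Lie}
Two things remain for part (1) of Theorem~\ref{Thm Main}: to rule out further identities, and to construct the wreath product. In this section the characteristic is still arbitrary.

\subsection{Linearisation}\label{Subsec Linearisation}
Let $f$ be a homogeneous polynomial. Replace each variable of degree $d$ by a sum of $d$ new variables, and let $\widetilde f$ be the multilinear component of the result. If $f$ is an identity of $\V$, then so is $\widetilde f$.

On each homogeneous component of a free Lie algebra, the map $f\mapsto\widetilde f$ is injective. Indeed, by the Poincaré--Birkhoff--Witt theorem the free Lie algebra embeds into the free associative algebra. There, distinct words linearise to non-empty sums of distinct words, and no word occurs in two of these sums.

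\begin{proposition}\label{Prop Contains}
A non-abelian \LACC\ variety $\V$ contains $\Lie$.
\end{proposition}
\begin{proof}
By \ref{Subsec Linearisation} it suffices to show that each multilinear identity $f$ of $\V$ holds in $\Lie$. We use induction on the degree. In degree $1$ there is nothing to prove, since $x\neq0$ in $F(x)$. Let $f$ have variables $b$, $x_1$, \dots, $x_n$. In a quasi-Lie algebra, the product is anticommutative and multiplication by $b$ is a derivation. So modulo the identities of $\qLie$,
\begin{equation}\label{Eq Expand}
f=\sum_{i=1}^nf_i(x_1,\dots,bx_i,\dots,x_n)
\end{equation}
with each $f_i$ multilinear of degree $n$. By Proposition~\ref{Prop Jacobi} this equality holds in $\V$, so by Lemma~\ref{Lemma Insertion} each $f_i$ is an identity of $\V$. By induction the $f_i$ hold in $\Lie$, and then so does $f$.
\end{proof}

\subsection{The wreath product}\label{Subsec Wreath}
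We now check that $\Lie$ and $\qLie$ are \LACC. The construction is the known one; see~\cite{PRS,GrayLie}, and~\cite{GV2} for $\qLie$.

Let $B$ be an algebra in either variety, and let $U$ be the quotient of its tensor algebra by the relations $b\otimes b'-b'\otimes b=bb'$. This is a cocommutative bialgebra in which the elements of $B$ are primitive; we write $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$. Via semidirect products, a split extension over $B$ is an algebra $A$ of the variety with a left $U$-module structure in which $B$ acts by derivations. Morphisms correspond to $U$-linear algebra morphisms.

Given an algebra $C$ of the variety, define on the space of linear maps $\Hom(U,C)$
\[
(hh')(u)=\sum h(u_{(1)})\,h'(u_{(2)}),\qquad (u'\cdot h)(u)=h(uu').
\]
Since $\Delta$ is coassociative and cocommutative, this is a quasi-Lie algebra. Since $B$ is primitive, it acts by derivations. If $\Delta(u)=\sum c_{ij}\,u_i\otimes u_j$ in a basis of $U$, then $c_{ij}=c_{ji}$, so anticommutativity gives $(hh)(u)=\sum_i c_{ii}\,h(u_i)h(u_i)$. Consequently,
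\begin{equation}\label{Eq Squares}
\text{if all values of $h$ have square zero, then $hh=0$.}
\end{equation}
In particular, $\Hom(U,C)$ is a Lie algebra when $C$ is.

Evaluation at $1$ is an algebra morphism $\Hom(U,C)\to C$. Given a split extension with kernel $A$, an algebra morphism $\gamma\colon A\to C$ has exactly one $U$-linear lifting along this evaluation, namely
\[
\widehat\gamma\colon A\to\Hom(U,C),\qquad\widehat\gamma(a)(u)=\gamma(u\cdot a).
\]
This lifting is multiplicative, because $u\cdot(aa')=\sum(u_{(1)}\cdot a)(u_{(2)}\cdot a')$. So $K$ has a right adjoint, with $C\wr B=\Hom(U,C)\rtimes B$.

\begin{proof}[Proof of Theorem~\ref{Thm Main}(1)]
By Theorem~\ref{Thm Criterion} we must determine when $\V$ is \LACC. If it is, then $\Lie\subseteq\V\subseteq\qLie=\Lie$ by Propositions~\ref{Prop Jacobi} and~\ref{Prop Contains}. The converse was shown in~\ref{Subsec Wreath}.
\end{proof}

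\section{The case of characteristic two}\label{Sec Two}
Let $\K$ have characteristic $2$. We know that $\Lie$ and $\qLie$ are \LACC, and that every non-abelian \LACC\ variety lies between them. In a quasi-Lie algebra, put $q(a)=aa$. Then
\[
q(a+a')=q(a)+q(a'),\qquad q(\lambda a)=\lambda^2q(a),\qquad q(a)a'=0,
\]
the last equality because $(aa)a'=a(aa')+(aa')a=0$.

\subsection{A third variety}\label{Subsec Third}
The algebra with basis $x$, $t$ whose only non-zero product of basis vectors is $xx=t$ lies in $\qLie'$ but not in $\Lie$. Next, consider the commutative graded algebra with basis $x$, $y$, $z$, $p$, $r$, $t$ in degrees $1$, $1$, $2$, $3$, $3$, $4$, whose non-zero products of basis vectors are
\[
xy=z,\qquad xz=p,\qquad yz=r,\qquad xr=zz=t.
\]
The Jacobi identity needs checking only on triples of total degree at most $4$. Those that repeat $x$ or $y$ satisfy it since $xx=yy=0$ and $2=0$. For the remaining triple, $x(yz)+y(zx)+z(xy)=t+0+t=0$. As $(xy)(xy)=t$, this algebra lies in $\qLie$ but not in $\qLie'$. So the three varieties are distinct.

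\begin{lemma}\label{Lemma Third}
The variety $\qLie'$ is \LACC.
\end{lemma}
\begin{proof}
For $A$ and $B$ in $\qLie'$, a quasi-Lie semidirect product $A\rtimes B$ belongs to $\qLie'$ if and only if $q(b\cdot a)=0$ for all $a\in A$ and $b\in B$. For $C$ in $\qLie'$, consider the subspace
\[
T=\{h\in\Hom(U,C)\mid q(h(ub))=0\text{ for all $u\in U$, $b\in B$}\}.
\]
If $h$, $h'\in T$ and $b\in B$, then all values of $b\cdot h$ have square zero. So do all values of $hh'$, being sums of products in $C$. Hence $b\cdot h$ and $hh'$ lie in $T$, and they have square zero by~\eqref{Eq Squares}. Thus $T\rtimes B$ is a split extension in $\qLie'$.

If $A\rtimes B$ is in $\qLie'$, then each lifting $\widehat\gamma$ of \ref{Subsec Wreath} takes its values in $T$. Indeed, $ub\cdot a$ is a linear combination of elements $b'\cdot a'$ with $b'\in B$ and $a'\in A$, so it has square zero. Therefore $C\mapsto T\rtimes B$ is right adjoint to $K$.
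\end{proof}

\subsection{The remaining identities}
In a free quasi-Lie algebra the squares span an ideal on which $q$ vanishes, and the quotient is the free Lie algebra. So $q(u)$ makes sense for $u$ in the free Lie algebra. Suppose $\Lie\subseteq\V\subseteq\qLie$. Modulo the identities of $\qLie$, each homogeneous identity of $\V$ then has the form
\begin{equation}\label{Eq Square Identity}
\sum_kc_k\,q(u_k)=0,
\end{equation}
where the $u_k$ are linearly independent elements of one homogeneous component of a free Lie algebra.

\begin{lemma}\label{Lemma Last}
If $\V$ is \LACC, $\Lie\subseteq\V\subseteq\qLie$, and $(xy)(xy)=0$ is not an identity of $\V$, then $\V=\qLie$.
\end{lemma}
\begin{proof}
Define families $M_n$ of multilinear monomials in $n$ variables as follows. The family $M_1$ consists of $x_1$, and $M_{n+1}$ consists of the $m(x_1,\dots,bx_i,\dots,x_n)$ with $m\in M_n$ and $1\leq i\leq n$, where $b$ stands for $x_{n+1}$. By \eqref{Eq Expand}, $M_n$ spans the multilinear component of the free Lie algebra. We claim that the $q(m)$ for $m\in M_n$ are linearly independent in the free $\V$-algebra. For $n=1$ this follows from the hypothesis.

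For the inductive step, fix $i$ and use the notation of \ref{Subsec Coproduct}. The elements $q(bx_i)$ and $x_i(b(bx_i))$ of $N_i$ are linearly independent: the first is non-zero but vanishes in the free Lie algebra, where the second does not. So there is a linear map $\psi_i\colon N_i\to F(x_1,\dots,x_n)$ with
\[
\psi_i(bx_i)=x_i,\qquad\psi_i(q(bx_i))=q(x_i),\qquad\psi_i(x_i(b(bx_i)))=0,
\]
which sends the component of bidegree $(2,2)$ into $\K q(x_i)$ and vanishes outside the bidegrees $(1,1)$ and $(2,2)$. It is an algebra morphism. Indeed, $q(x_i)$ annihilates everything, no product in $N_i$ has bidegree $(1,1)$, and a product of homogeneous elements of $N_i$ that has bidegree $(2,2)$ is a multiple of $q(bx_i)$ or of $x_i(b(bx_i))$.

For $j\neq i$, let $\psi_j$ be the restriction to $N_j$ of the morphism $b\mapsto0$, $x_j\mapsto x_j$. By~\eqref{Eq Coproduct} these maps have a common extension to $N$. It sends $q(m(x_1,\dots,bx_j,\dots,x_n))$ to $q(m)$ if $j=i$, and to $0$ otherwise. Since $i$ is arbitrary, the claim for $n$ implies the claim for $n+1$.

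Now take an identity \eqref{Eq Square Identity} of $\V$. Make the substitution that linearises the $u_k$ and keep the component of multidegree $(2,\dots,2)$. As $q$ is additive, we obtain the identity $\sum_kc_k\,q(\widetilde u_k)=0$. Write $\widetilde u_k=\sum_{m\in M_n}\lambda_{km}m$. By the claim, $\sum_kc_k\lambda_{km}^2=0$ for all $m$. By \ref{Subsec Linearisation}, the rows of the matrix $(\lambda_{km})$ are linearly independent. So are the rows of $(\lambda_{km}^2)$, whose minors are the squares of those of $(\lambda_{km})$. Hence all $c_k$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm Main}(2)]
The three varieties are distinct by \ref{Subsec Third}, and they are \LACC\ by \ref{Subsec Wreath} and Lemma~\ref{Lemma Third}. Conversely, let $\V$ be non-abelian and \LACC. Then $\Lie\subseteq\V\subseteq\qLie$ by Propositions~\ref{Prop Jacobi} and~\ref{Prop Contains}. If $\V\neq\qLie$, then $\V\subseteq\qLie'$ by Lemma~\ref{Lemma Last}. An identity \eqref{Eq Square Identity} in which the $u_k$ have degree at least $2$ already holds in $\qLie'$, and the only other non-trivial one is $xx=0$. So $\V$ is $\qLie'$ or $\Lie$. Theorem~\ref{Thm Criterion} finishes the proof.
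\end{proof}

\end{document}
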